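\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{con*}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title[A quantitative form of the index conjecture]{A sharp quantitative form of the index conjecture in zero-sum theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The index conjecture, now a theorem, says that if $n$ is coprime to $6$, then every minimal zero-sum sequence of length $4$ modulo $n$ can be multiplied by a unit so that its least positive residues add up to $n$. We count these units. For every $n$ coprime to $6$ there are at least $\phi(n)/160$ of them. For an arbitrary modulus and a sequence that generates $\Z/n$, there are either none or at least $\phi(n)/12-O(n^{2/3+\epsilon})$, and the constant $1/12$ is best possible. For large $n$ coprime to $6$ we find the exact minimum and the sequences attaining it.
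\end{abstract}

\maketitle

\section{Introduction}

Let $G=\Z/n$. A \emph{sequence} $S=(a_1)\cdots(a_k)$ over $G$ is an unordered list of elements of $G$, with repetition allowed. It is \emph{zero-sum} if its terms add up to $0$, and \emph{minimal zero-sum} if, in addition, no nonempty proper subsequence is zero-sum. We say that $S$ \emph{generates} $G$ if its terms do. We write $(a)_n$ for the least non-negative residue of $a$ modulo $n$, $\phi$ for Euler's function, and $\omega(n)$ for the number of distinct prime factors of $n$.

\begin{defn}
For a zero-sum sequence $S=(a_1)\cdots(a_k)$ over $G$ with nonzero terms, put
$$\ind(S)=\min_{g\in(\Z/n)^*}\frac1n\sum_{i=1}^k(ga_i)_n,\qquad
N(S)=\#\Big\{g\in(\Z/n)^*:\ \sum_{i=1}^k(ga_i)_n=n\Big\}.$$
The number $\ind(S)$ is the \emph{index} of $S$. It equals $1$ exactly when $N(S)\ge1$.
\end{defn}

Length $4$ was the last case to be settled in the problem of deciding when all minimal zero-sum sequences of a given length have index $1$. The expected answer was formulated by Ponomarenko~\cite{P}.

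\begin{con*}\textnormal{(The Index Conjecture)}
If $\gcd(n,6)=1$, then $N(S)\ge 1$ for every minimal zero-sum sequence $S$ of length $4$ over $G$.
\end{con*}

Li, Plyley, Yuan and Zeng~\cite{LPYZ} proved this for prime powers, Shen, Xia and Li~\cite{SXL} reduced it to sequences of units, and Zeng and Qi~\cite{ZQ} settled the case $\gcd(n,30)=1$. Ge~\cite{Ge} used Fourier analysis to prove it for sequences of units when $n>10^{20}$, and Pendleton~\cite{Pe} lowered this threshold to $4.6\times10^{13}$. In 2026 Li, Yuan, Yuan and Zhang~\cite{LYYZ} proved the whole conjecture, using Dirichlet characters and the non-vanishing of $L(1,\chi)$. The zero-sum sequences of length $4$ and index $2$ also parametrize Hodge classes on the Fermat surface of degree $n$. In that language they were classified by Shioda~\cite{Sh} and Aoki~\cite{A}, from whose work the conjecture can be read off as well.

The results of \cite{A,LYYZ,Sh} decide whether $N(S)$ vanishes, but they do not estimate it. The method of \cite{Ge} does give an estimate. For sequences of units and $n>10^{20}$, it finds a positive proportion of $g$ (the main term is about $0.002\,\phi(n)$) for which three of the residues $(ga_i)_n$ are below $n/2$. For each such $g$, one of $\pm g,\pm2g$ is counted by $N(S)$. Our first theorem gives a positive proportion with no restriction on the size of $n$ or on the terms.

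\begin{thm}\label{thm uniform}
Let $\gcd(n,6)=1$. Every minimal zero-sum sequence $S$ of length $4$ over $G$ satisfies
$$N(S)\ge \frac{\phi(n)}{160}.$$
\end{thm}

The proof is elementary. It uses no earlier case of the conjecture, no $L$-functions and no computer search. Next we determine the correct proportion for large $n$. Here the condition $\gcd(n,6)=1$ can be dropped.

\begin{thm}\label{thm sharp}
Let $n$ be arbitrary, and let $S$ be a minimal zero-sum sequence of length $4$ that generates $G$. If $\ind(S)=1$, then
$$N(S)\ge\frac{\phi(n)}{12}-3\cdot2^{\omega(n)}n^{2/3}.$$
The constant $1/12$ is best possible: for $n>5$ the sequence $(1)(4)(-2)(-3)$ has $N(S)=\phi(n)/12+O(2^{\omega(n)})$.
\end{thm}

For moduli coprime to $6$ we can identify the extremal sequences. Let $\phi(n;J)$ be the number of integers $g$ coprime to $n$ with $g/n$ in the interval $J$.

\begin{thm}\label{thm exact}
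There are effectively computable absolute constants $\eta>0$ and $n_0$ with the following property. Let $n\ge n_0$ be coprime to $6$, and let $S$ be a minimal zero-sum sequence of length $4$ that generates $G$. Then $N(S)\ge(\frac1{12}+\eta)\phi(n)$, unless $S$ is a unit multiple of
$$(1)(6)(-3)(-4)\qquad\text{or}\qquad(1)(4)(-2)(-3).$$
Moreover, the minimum of $N(S)$ over all such $S$ is exactly
$$\min\Big\{\phi\big(n;(\tfrac16,\tfrac14)\big),\ \phi\big(n;(\tfrac14,\tfrac13)\big)\Big\}.$$
\end{thm}

Assuming that $S$ generates $G$ costs nothing, since $N(S)/\phi(n)$ is unchanged when $G$ is replaced by the subgroup generated by $S$. The sequence $(1)(6)(-3)(-4)$ modulo $25$ has $N(S)=1$. So the best constant in Theorem~\ref{thm uniform} lies between $1/160$ and $1/20$; we have not determined it. For prime $n$, the number $N(S)$ counts the interior lattice points of a clean lattice tetrahedron of normalized volume $n$, and $1/12$ is the constant predicted by a conjecture of Duong~\cite{Du} on such tetrahedra.

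\section{Notation}

We study the orbit of a torsion point on a three-dimensional torus. For Theorem~\ref{thm uniform} we prove a pointwise inequality in which the smaller side can be averaged exactly over the orbit. For Theorems~\ref{thm sharp} and~\ref{thm exact} we replace the orbit by a union of circles, on which the relevant Fourier coefficients come from algebraic integers.

Let $\T=\R/\Z$ and $e(y)=e^{2\pi iy}$. We write $\{y\}$ for the fractional part, $\|y\|$ for the distance to the nearest integer, and $r_+=\max(r,0)$. Put
$$\psi(y)=\{y\}-\tfrac12,\qquad b(y)=\{y\}(1-\{y\})=\|y\|-\|y\|^2,\qquad
\tau(y)=12\big(\tfrac16-\|y\|\big)_+-12\big(\tfrac1{12}-\|y\|\big)_+ .$$
Thus $0\le\tau\le1$, and $1-\tau(y)=(12\|y\|-1)_+$ when $\|y\|\le 1/6$.

Call $x=(x_1,\dots,x_4)\in\T^4$ \emph{admissible} if its coordinates are nonzero and add up to $0$. For such $x$ let
$$F(x)=\sum_{i=1}^4\psi(x_i)\in\{-1,0,1\},\qquad u_j=x_1+x_{j+1}\quad(j=1,2,3).$$
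The function $F$ is odd, and it is locally constant on the set of admissible points. Permuting the coordinates of $x$ permutes the $u_j$ up to sign.

A minimal zero-sum sequence $S=(a_1)\cdots(a_4)$ gives the admissible point $x=(a_1/n,\dots,a_4/n)$, and all of its $u_j$ are nonzero. This point has order $n$ exactly when $S$ generates $G$. The letter $g$ denotes a unit modulo $n$, and $\E$ denotes the average over $g$. Since $N(S)$ counts the $g$ with $F(gx)=-1$, we have
\begin{equation}\label{eq N}
\frac{2N(S)}{\phi(n)}=\E\,|F(gx)|.
\end{equation}

Two points will recur. Let
$$q^+=(1,6,-3,-4),\quad J^+=(\tfrac16,\tfrac14),\qquad q^-=(1,4,-2,-3),\quad J^-=(\tfrac14,\tfrac13).$$
For $0<y<1/2$ with $yq^\pm$ admissible, we have $F(yq^+)=\lfloor3y\rfloor+\lfloor4y\rfloor-\lfloor6y\rfloor$ and $F(yq^-)=\lfloor2y\rfloor+\lfloor3y\rfloor-\lfloor4y\rfloor$. Hence, whenever $yq^\pm$ is admissible,
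\begin{equation}\label{eq extremal}
F(yq^\pm)=\one_{-J^\pm}(y)-\one_{J^\pm}(y).
\end{equation}

Let $\sigma_g$ be the automorphism of $K=\Q(e(1/n))$ that sends $e(1/n)$ to $e(g/n)$. It commutes with complex conjugation. Let $\chi(d)=1$ for $d\equiv\pm1\pmod{12}$ and $\chi(d)=-1$ for $d\equiv\pm5\pmod{12}$. We need the multiplicative functions
$$\beta(m)=\frac1{\phi(m)}\sum_{d\mid m}\frac{\mu(m/d)}{d},\qquad
\gamma(m)=\frac1{\phi(m)}\sum_{d\mid m}\frac{\mu(m/d)\chi(d)}{d},$$
the second only for $m$ coprime to $6$. At a prime power they are
\begin{equation}\label{eq local}
\beta(\ell^k)=-\frac1{\ell^{2k-1}},\qquad
\gamma(\ell^k)=\frac{\chi(\ell)^{k-1}(\chi(\ell)-\ell)}{\ell^{2k-1}(\ell-1)}.
\end{equation}
In particular $|\beta(m)|\le1/m$. We set $\lambda(m)=\gamma(m)-\beta(m)/6$.

Finally, let $x$ be admissible of order $n$, and let $p\in\Z^4$ be a nonzero vector with $p_1+\dots+p_4=0$. The step functions $f_g(t)=F(gx+tp)$ are defined for all but finitely many $t\in\T$. Put
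$$M(x,p)=\E\int_\T|f_g(t)|\,dt.$$
Theorems~\ref{thm sharp} and~\ref{thm exact} will be deduced from the following gap theorem.

\begin{thm}\label{thm circle}
Let $x$ and $p$ be as above.
\begin{enumerate}
\item[(i)] Either $M(x,p)=0$ or $M(x,p)\ge1/6$.
\item[(ii)] There is an effectively computable absolute constant $\eta_0>0$ with the following property. If $\gcd(n,6)=1$, no $u_j$ is zero, and $0<M(x,p)<1/6+\eta_0$, then $x$ is a permutation of $yq^+$ or of $yq^-$ for some $y\in\T$.
\end{enumerate}
\end{thm}

When $x$ lies on the circle $\T p$, the number $M(x,p)$ is the norm of the list $p$ in the sense of Soundararajan~\cite{So}, who classified the short lists of small norm by a different method. Our application needs arbitrary torsion translates of the circle.

\section{Lemmas}

\begin{lem}\label{lem means}
Let $y\in\T$ have order $m>1$, where $m\mid n$.
\begin{enumerate}
\item[(a)] If $m$ is odd, then $\E\, b(gy)=(1-\beta(m))/6$ and $\E\|gy\|^2=(1-\beta(m))/12$.
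\item[(b)] If $\gcd(m,6)=1$, then $\E\,\tau(gy)=(1-\beta(m))/4+\gamma(m)$.
\item[(c)] We have $\E\|gy\|\ge1/6$, and $\E\|gy\|\le1/3$ if $m>2$. If $\gcd(m,6)=1$, then $1/5\le\E\|gy\|\le3/10$.
\end{enumerate}
\end{lem}

\begin{proof}
The point $gy$ is uniformly distributed over the points of order $m$. So for any function $H$ on $\T$,
$$\E\, H(gy)=\frac1{\phi(m)}\sum_{d\mid m}\mu(m/d)\sum_{k\bmod d}H(k/d).$$
For odd $d$, the inner sum is $(d-1/d)/6$ when $H=b$, and $(d-1/d)/12$ when $H=\|\cdot\|^2$. This gives (a).

For $0<\theta<1/2$, summing an arithmetic progression gives $\sum_{k\bmod d}(\theta-\|k/d\|)_+=d\theta^2+b(d\theta)/d$. So for $\gcd(d,6)=1$ the inner sum for $H=\tau$ is
$$\frac d4+\frac{12}{d}\big(b(d/6)-b(d/12)\big)=\frac d4+\frac{\chi(d)-1/4}{d},$$
where we used $b(1/6)=20/144$, $b(1/12)=11/144$ and $b(5/12)=35/144$. This gives (b).

For odd $m$, part (a) gives $\E\|gy\|=(1-\beta(m))/4$. Now use $\|y+\frac12\|=\frac12-\|y\|$. If $m=2m'$ with $m'$ odd, then $gy+\frac12$ runs over the points of order $m'$, so $\E\|gy\|=(1+\beta(m'))/4$. If $4\mid m$, then adding $\frac12$ permutes the points of order $m$, so $\E\|gy\|=1/4$. Part (c) now follows from $|\beta(m)|\le1/m$ and $\beta(1)=1$.
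\end{proof}

\begin{lem}\label{lem table}
We have $\beta(35)=1/35$ and $\lambda(35)=11/210$. If $m>1$ is coprime to $6$ and $m\ne35$, then $\beta(m)\le1/55$ and $\lambda(m)\le4/165$. If $m\ge5$ is prime, then $\lambda(m)<0$.
\end{lem}

\begin{proof}
If $\beta(m)>0$, then $\omega(m)$ is even, so $m=35$ or $m\ge55$. This proves the bound for $\beta$. By \eqref{eq local},
$$\gamma(5)=-\tfrac3{10},\qquad\gamma(7)=-\tfrac4{21},\qquad\gamma(11)=-\tfrac1{11},\qquad|\gamma(\ell)|\le\tfrac1{13}\quad(\ell\ge13),$$
and $\gamma(\ell)\le-1/\ell$ for every prime $\ell\ge5$. Hence $\lambda(35)=11/210$, $\lambda(55)=4/165$ and $\lambda(77)<4/231$.

Let $m$ be squarefree. If $\omega(m)$ is odd, then $\gamma(m)\le\beta(m)<0$, so $\lambda(m)<0$. If $\omega(m)$ is even and $m\ne35,55,77$, then $m$ has a prime factor $\ge13$, so $\lambda(m)<\gamma(m)\le\frac3{10}\cdot\frac1{13}<\frac4{165}$.

If $m$ is not squarefree, then \eqref{eq local} gives $|\gamma(m)|\le3/250$ and $|\beta(m)|\le1/125$. So $\lambda(m)\le1/75<4/165$.
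\end{proof}

The next two lemmas contain the inequality behind Theorem~\ref{thm uniform}. Its starting point is an observation from~\cite{LP}, also used in~\cite{Ge}: if $F(x)=F(2x)=0$, then exactly two coordinates of $x$ lie in $(0,1/2)$. We bring in $F(3x)$ and $F(6x)$ as well. For admissible $x$, define
$$Z(x)=\sum_{i=1}^4b(x_i)+\sum_{j=1}^3\|u_j\|^2-1 .$$
This function is even, and it is symmetric in the coordinates.

\begin{lem}\label{lem Z}
If $F(x)=0$, then $Z(x)\le-\big(2\,|\{x_1\}+\{x_3\}-1|-1\big)_+$. If $F(x)\ne0$, then $Z(x)\le\min_j\|u_j\|\le1/2$.
\end{lem}

\begin{proof}
Suppose $F(x)=0$. Put $y_i=\psi(x_i)$ and $t_j=y_1+y_{j+1}$. Then $|t_j|<1$ and $t_j\equiv u_j\pmod 1$. Since $\sum y_i=0$, we have $\sum t_j^2=\sum y_i^2$. Since $b(x_i)=\frac14-y_i^2$, it follows that
$$Z(x)=\sum_j\big(\|t_j\|^2-t_j^2\big)=-\sum_j(2|t_j|-1)_+ .$$
Keeping only $j=2$ gives the first claim.

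Suppose $F(x)\ne0$. Replacing $x$ by $-x$ if necessary, we may assume $\sum\{x_i\}=1$. Then $\{u_j\}=\{x_1\}+\{x_{j+1}\}$, and both $\sum_ib(x_i)$ and $\sum_jb(u_j)$ equal $2\sum_{i<k}\{x_i\}\{x_k\}$. Hence $Z(x)=\sum_j\|u_j\|-1$. The second claim follows because each $\|u_j\|\le1/2$.
\end{proof}

\begin{lem}\label{lem pointwise}
Suppose that $x$ and $6x$ are admissible, and let $W(x)=Z(6x)+1-\sum_{j=1}^3\tau(u_j)$. Then
$$W(x)\le|F(x)|+|F(2x)|+|F(3x)|+|F(6x)|.$$
\end{lem}

\begin{proof}
Lemma~\ref{lem Z} gives $W(x)\le1+\frac12|F(6x)|$. This suffices unless $F(x)=F(2x)=F(3x)=0$, which we now assume.

Represent $x_i$ by $z_i\in(-\frac12,\frac12)$. For $k\mid6$ we have
$$\psi(kz_i)=kz_i-\sgn(z_i)\big(\tfrac12+\lfloor k|z_i|\rfloor\big).$$
The cases $k=1,2$ give $\sum z_i=\sum\sgn z_i=0$. After permuting the coordinates and possibly changing the sign of $x$, we therefore have
$$z=(A,B,-C,-D),\qquad0<A\le C\le D\le B<\tfrac12,\qquad C-A=B-D=:L.$$
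None of $A,B,C,D$ is a multiple of $1/6$. For $k\mid6$, the condition $F(kx)=0$ now says that the disjoint intervals $(A,C)$ and $(D,B)$ contain equally many multiples of $1/k$.

Taking $k=3$, we see that neither interval contains $1/3$. So either $(D,B)\subset(\frac13,\frac12)$, or both intervals lie in $(0,\frac13)$. In both cases $L<1/6$. Since $u_2=-L$, we obtain
$$W(x)\le Z(6x)+1-\tau(L)=Z(6x)+(12L-1)_+ .$$

If $F(6x)\ne0$, then Lemma~\ref{lem Z} gives $W(x)\le\|6L\|+(12L-1)_+=6L<1$, as required.

If $F(6x)=0$, then neither interval contains $1/6$. So $\{6x_1\}+\{6x_3\}-1=\{6A\}-\{6C\}=-6L$. Lemma~\ref{lem Z} gives $Z(6x)\le-(12L-1)_+$, and hence $W(x)\le0$.
\end{proof}

The remaining lemmas serve Theorems~\ref{thm sharp}--\ref{thm circle}. The first is a standard use of an auxiliary function, in the manner of Smyth~\cite{Sm} and H\"ohn and Skoruppa~\cite{HS}.

\begin{lem}\label{lem integer}
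If $\alpha\in K$ is a nonzero algebraic integer, then $\E|\sigma_g\alpha|\ge1$. If moreover $\alpha$ is not a root of unity, then $\E|\sigma_g\alpha|\ge1.08$.
\end{lem}

\begin{proof}
The norm of $\alpha$ is a nonzero integer, so $\E\log|\sigma_g\alpha|\ge0$. The first claim follows from the inequality of the means.

Suppose $\alpha$ is not a root of unity. Since $|\sigma_g\alpha|^2=\sigma_g(\alpha\bar\alpha)$, Kronecker's theorem shows that $\alpha\bar\alpha-1\ne0$. Hence also $\E\log\big||\sigma_g\alpha|^2-1\big|\ge0$. It now suffices to prove that
$$H(r):=r-0.9\log r-0.1\log|r^2-1|\ge1.08\qquad(r>0,\ r\ne1).$$
For $r>1$ we have $H(r)-H(1/r)=r-1/r-2\log r\ge0$, so we may assume $r<1$. On $(0,1)$ the function $H$ is convex, with $H(0.7)>1.088$ and $-0.012<H'(0.7)<0$. Thus $H(r)\ge1.088-0.3\cdot0.012>1.08$.
\end{proof}

\begin{lem}\label{lem roots}
Let $\gcd(n,6)=1$ and $1\le k\le5$. Let $\zeta_1,\dots,\zeta_k$ be $n$-th roots of unity, and let $\varepsilon_1,\dots,\varepsilon_k$ be signs, not all equal if $k=5$. If no two of the numbers $\varepsilon_i\zeta_i$ add up to $0$, then $\sum_i\varepsilon_i\zeta_i\ne0$.
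\end{lem}

\begin{proof}
If $\zeta$ has order $m>1$ dividing $n$, then $\E\,\sigma_g\zeta=\mu(m)/\phi(m)\in[-\frac14,\frac1{24}]$. Consider
$$\E\Big|\sigma_g\sum_i\varepsilon_i\zeta_i\Big|^2=k+\sum_{i\ne j}\varepsilon_i\varepsilon_j\,\E\,\sigma_g(\zeta_i/\zeta_j).$$
Each term of the last sum is at least $-1/4$, and it is at least $-1/24$ if $\varepsilon_i\ne\varepsilon_j$. So the right side is positive.
\end{proof}

\begin{lem}\label{lem transfer}
Let $x$ be admissible of order $n$. There is a nonzero $p\in\Z^4$ with $\sum p_i=0$ such that
$$\Big|\sum_g|F(gx)|-\phi(n)M(x,p)\Big|\le6\cdot2^{\omega(n)}n^{2/3}.$$
\end{lem}

\begin{proof}
Let $V\subset\R^4$ be the hyperplane of vectors with sum $0$, and let $\Lambda_0=V\cap\Z^4$. Let $\Lambda\subset V$ be the inverse image of the group generated by $x$. Then $\Lambda/\Lambda_0$ is cyclic of order $n$. In the first three coordinates, $\Lambda_0$ becomes $\Z^3$ and $\Lambda$ has covolume $1/n$. By Minkowski's theorem there is a nonzero $v\in\Lambda$ with $|v_i|\le n^{-1/3}$ for $i\le3$. Let $d\mid n$ be the order of $v$ modulo $\Lambda_0$, and put $p=dv$. Then
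$$\sum_i|p_i|\le6dn^{-1/3},\qquad v\equiv c(n/d)x\pmod{\Z^4}\quad\text{for some $c$ coprime to $d$}.$$

Fix a unit $h$ modulo $n$. The residues congruent to $h$ modulo $n/d$ are $g=h+jc(n/d)$ with $j\in\Z/d$, and for these $gx=hx+(j/d)p$. Such a $g$ is a unit exactly when $j$ avoids one residue class modulo each prime that divides $d$ but not $n/d$. Call these $j$ \emph{allowed}. There are $Q=\phi(n)/\phi(n/d)$ of them.

A coset of the subgroup of order $k$ in $\T$ meets an arc $J$ in $k|J|$ points, with an error of at most $1$. By inclusion and exclusion, the number of allowed $j$ with $j/d\in J$ therefore differs from $Q|J|$ by at most $2^{\omega(n)}$.

The points where $f_h$ is undefined cut $\T$ into at most $\sum|p_i|$ arcs, and $f_h$ is constant on each arc. None of these points is $j/d$ with $j$ allowed, because $gx$ is admissible for every unit $g$. Summing over the units $g\equiv h\pmod{n/d}$, we get
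$$\Big|\sum_{g\equiv h}|F(gx)|-Q\int_\T|f_h|\Big|\le2^{\omega(n)}\cdot6dn^{-1/3}.$$
Each of these $f_g$ is a translate of $f_h$, so $Q\int|f_h|=\sum_{g\equiv h}\int|f_g|$. Now add over the $\phi(n/d)\le n/d$ classes of $h$.
\end{proof}

\section{Proof of Theorem~\ref{thm circle}}

Write $M=M(x,p)$. Integrals are over $t\in\T$.

\textit{Step 1. Reduction to mean zero.} Let $I=\{i:p_i=0\}$. Then $|I|\le2$ and $\int f_g=\sum_{i\in I}\psi(gx_i)$. If $I=\{i\}$, then $|\int f_g|=\frac12-\|gx_i\|$. If $I=\{i,k\}$, then $|\int f_g|\ge\|g(x_i+x_k)\|$, and $\int f_g=0$ when $x_i+x_k=0$. By Lemma~\ref{lem means}(c), either $M\ge1/6$ or $\int f_g=0$ for all $g$. Under the hypotheses of (ii), the same lemma gives $M\ge1/5$ unless $I$ is empty.

From now on we may therefore assume that every $f_g$ has mean zero, and in part (ii) that $I$ is empty.

\textit{Step 2. The first Fourier coefficient.} Put $\varepsilon_i=\sgn p_i$ and
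$$R(z)=\prod_{i\notin I}\big(1-e(\varepsilon_ix_i)z^{|p_i|}\big)^{\varepsilon_i},\qquad\log R(z)=\sum_{k\ge1}c_kz^k.$$
The Taylor coefficients of $R$ are algebraic integers in $K$. The $k$-th Fourier coefficient of $\psi$ is $-1/(2\pi ik)$ for $k\ne0$. For $i\notin I$ we have $\psi(gx_i+p_it)=\varepsilon_i\psi(g\varepsilon_ix_i+|p_i|t)$ almost everywhere. Comparing with the series of the logarithm gives
\begin{equation}\label{eq fourier}
\int f_g(t)e(-kt)\,dt=\frac{\sigma_gc_k}{2\pi i}\qquad(k\ge1).
\end{equation}

If $R=1$, then all Fourier coefficients of the real functions $f_g$ vanish, and $M=0$. Otherwise write $R(z)=1+\theta z^h+\cdots$ with $\theta\ne0$. Then $c_h=\theta$, so $\int|f_g|\ge|\sigma_g\theta|/(2\pi)$. If $\theta$ is not a root of unity, Lemma~\ref{lem integer} gives
\begin{equation}\label{eq gap1}
M\ge\frac{1.08}{2\pi}>\frac16 .
\end{equation}

\textit{Step 3. The second Fourier coefficient.} Suppose now that $\theta$ is a root of unity. If $a$ is the coefficient of $z^{2h}$ in $R$, then $c_{2h}=a-\theta^2/2$. Put
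$$\nu=2c_{2h}\theta^{-2}=2a\theta^{-2}-1,\qquad\xi=\operatorname{Re}\nu=a\theta^{-2}+\overline{a\theta^{-2}}-1 .$$
Both are algebraic integers in $K$. Also $\nu\ne0$, because $1/2$ is not an algebraic integer.

Write $\sigma_g\theta=e(\rho_g)$ and $s=s_g(t)=ht+\rho_g$. The map $t\mapsto s$ preserves measure on $\T$. By \eqref{eq fourier}, we have $\int f_g\,e(-s)=1/(2\pi i)$ and $\int f_g\,e(-2s)=\sigma_g\nu/(4\pi i)$. Therefore
\begin{equation}\label{eq moments}
\int f_g\sin2\pi s=\frac1{2\pi},\qquad
\int f_g\sin4\pi s=\frac{\sigma_g\xi}{4\pi},\qquad
\int f_g\cos4\pi s=\frac{\operatorname{Im}\sigma_g\nu}{4\pi}.
\end{equation}

\textit{Case 1: $\xi=0$.} Then $|\operatorname{Im}\sigma_g\nu|=|\sigma_g\nu|$. Since $f_g$ has mean zero, $\int f_g\cos4\pi s=2\int f_g\cos^22\pi s$. For $f\in\{0,\pm1\}$ we have $|f|\cos^22\pi s\le2(|f|-f\sin2\pi s)$. So \eqref{eq moments} gives
$$\frac{|\sigma_g\nu|}{4\pi}\le4\Big(\int|f_g|-\frac1{2\pi}\Big).$$
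Averaging and applying Lemma~\ref{lem integer}, we obtain
\begin{equation}\label{eq gap2}
M\ge\frac1{2\pi}+\frac1{16\pi}>\frac16 .
\end{equation}

\textit{Case 2: $\xi\ne0$.} We use the classical duality argument for extremal moment problems. Let $\kappa=2/\sqrt3-1$, and put
$$P_\pm(s)=\sin2\pi s\pm\kappa\sin4\pi s .$$
The function $P_+$ is positive on $(0,\frac12)$. Its derivative is a quadratic in $\cos2\pi s$ with exactly one root in $(-1,1)$, and $P_+(\frac16)=P_+(\frac14)=1$. Also $P_-(s)=P_+(\frac12-s)$, and both functions are odd. It follows that $P_\pm>1$ exactly on $J^\pm$, and $P_\pm<-1$ exactly on $-J^\pm$.

For a given $g$, let $\varepsilon=\sgn\sigma_g\xi$ and $P=P_\varepsilon(s)$. Define
$$f_g^*=\one_{J^\varepsilon}(s)-\one_{-J^\varepsilon}(s).$$
Direct integration gives
$$\int|f_g^*|=\frac16,\qquad\int f_g^*\sin2\pi s=\frac1{2\pi},\qquad\int f_g^*\sin4\pi s=\frac{\varepsilon}{4\pi}.$$
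At each point, $f_g^*$ minimizes $|f|-fP$ over $f\in\{0,\pm1\}$. Any other choice of $f$ increases this expression by at least $\big||P|-1\big|$. Integrating and using \eqref{eq moments}, we find
\begin{equation}\label{eq dual}
\int|f_g|\ge\frac16+\frac{\kappa}{4\pi}\big(|\sigma_g\xi|-1\big)+\int_{f_g\ne f_g^*}\big||P|-1\big| .
\end{equation}
By Lemma~\ref{lem integer}, the average of the right side is at least $1/6$. This completes the proof of (i).

\textit{Step 4. Stability.} To prove (ii), it remains to examine Case 2, since \eqref{eq gap1} and \eqref{eq gap2} already give absolute gaps. If $\xi\ne\pm1$, then the real number $\xi$ is not a root of unity, so
\begin{equation}\label{eq gap3}
M\ge\frac16+\frac{0.08\,\kappa}{4\pi}.
\end{equation}

Suppose then that $\xi=\varepsilon=\pm1$, so that $\varepsilon$ is the same for all $g$. By \eqref{eq extremal}, $f_g^*=F(-sq^\varepsilon)$ almost everywhere. The calculation that led to \eqref{eq fourier} shows that \eqref{eq fourier} holds for $f_g^*$ with $R(z)$ replaced by $R_\varepsilon(\theta z^h)$, where
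$$R_+(w)=\frac{(1-w^3)(1-w^4)}{(1-w)(1-w^6)}=\frac{1+w^2}{1-w+w^2},\qquad
R_-(w)=\frac{(1-w^2)(1-w^3)}{(1-w)(1-w^4)}=\frac{1+w+w^2}{1+w^2}.$$

Assume that $R(z)\ne R_\varepsilon(\theta z^h)$. Then their quotient is $1+\theta'z^{h'}+\cdots$, where $\theta'$ is a nonzero algebraic integer in $K$. The $h'$-th Fourier coefficient of $f_g-f_g^*$ is $\sigma_g\theta'/(2\pi i)$. Lemma~\ref{lem integer} gives $\E\int|f_g-f_g^*|\ge1/(2\pi)$. Since $|f_g-f_g^*|\le2$, it follows that
$$\E\,\meas\{t:f_g\ne f_g^*\}\ge\frac1{4\pi}.$$
The equations $|P_\pm|=1$ have finitely many solutions. So we can fix a computable absolute constant $\delta>0$ such that each set $\{s:||P_\pm(s)|-1|<\delta\}$ has measure at most $1/(8\pi)$. Then \eqref{eq dual} gives
\begin{equation}\label{eq gap4}
M\ge\frac16+\frac{\delta}{8\pi}.
\end{equation}

Choose $\eta_0>0$ so that $1/6+\eta_0$ is less than $1/5$ and less than the lower bounds in \eqref{eq gap1}, \eqref{eq gap2}, \eqref{eq gap3} and \eqref{eq gap4}. Under the hypotheses of (ii), we conclude that $I$ is empty and $R(z)=R_\varepsilon(\theta z^h)$.

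\textit{Step 5. Identification of $x$.} Since $n$ is odd, $\theta=\pm e(y)$ for some $y\in\T$ with $ny=0$. Note that $R_\pm(-w)=1/R_\mp(w)$. So for one of the vectors $q\in\{\pm q^+,\pm q^-\}$ we have
$$\prod_{i=1}^4\big(1-e(\varepsilon_ix_i)z^{|p_i|}\big)^{\varepsilon_i}
=\prod_{i=1}^4\big(1-e(|q_i|y)z^{h|q_i|}\big)^{\sgn q_i}.$$
No two factors on the left are mutually inverse, because no $u_j$ is zero. The four factors on the right involve four different powers of $z$.

Cancel the factors common to both sides. Suppose some factor remains, and let $z^k$ be the lowest power occurring in a remaining factor. Comparing coefficients of $z^k$ gives a vanishing sum of at most five signed $n$-th roots of unity, no two of which cancel. If it has five terms, then $|p_i|=k$ for all $i$, and both signs occur because $\sum p_i=0$. This contradicts Lemma~\ref{lem roots}.

Hence the two sides have the same factors, and $x$ is a permutation of $yq$. Changing the sign of $y$ if necessary, we obtain (ii). \qed

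\section{Proof of Theorem~\ref{thm uniform}}

We may assume that $S$ generates $G$, so that the associated point $x$ has order $n$. By \eqref{eq N}, we must show that $\E|F(gx)|\ge1/80$.

Since $2$ and $3$ are units, Lemma~\ref{lem pointwise} gives
\begin{equation}\label{eq W}
4\,\E|F(gx)|\ge\E\,W(gx).
\end{equation}
The points $x_i$ and $u_j$ are nonzero, and multiplication by $6$ preserves their orders. So Lemma~\ref{lem means} gives
\begin{equation}\label{eq EW}
\E\,W(gx)=\frac16-\frac16\sum_{i=1}^4\beta(\ord x_i)-\sum_{j=1}^3\lambda(\ord u_j).
\end{equation}

\textit{Case 1: $n\ne35$, and at most one $u_j$ has order $35$.} Any three of the $x_i$ determine the fourth, so at most two of them have order $35$. By Lemma~\ref{lem table},
$$\E\,W(gx)\ge\frac16-\frac16\Big(\frac2{35}+\frac2{55}\Big)-\frac{11}{210}-\frac8{165}=\frac{116}{2310}>\frac1{20}.$$
Now \eqref{eq W} gives the result.

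\textit{Case 2: $n\ne35$, and at least two $u_j$ have order $35$.} We may assume that these include $u_1$ and $u_2$. Let $\ell$ be a prime dividing $n/35$. Of the $24$ points of order $35$, exactly $10$ have $\|y\|\le1/5$. Hence a proportion at least $1-\frac{20}{24}=\frac16$ of the units $h$ satisfy
$$\|v\|>\tfrac15\quad\text{and}\quad\|w\|>\tfrac15,\qquad\text{where }v=hu_1,\ w=hu_2.$$
This condition depends only on $h$ modulo $n/\ell$. Fix such an $h$. For units $g\equiv h\pmod{n/\ell}$ we have
$$gx=(t,\ v-t,\ w-t,\ t-v-w),\qquad t=gx_1.$$
The point $(n/\ell)x_1$ is nonzero, since otherwise $(n/\ell)x=0$. So as $g$ varies, $t$ runs once through a coset of $\frac1\ell\Z/\Z$, with at most one point omitted.

Let $J$ be the arc $(0,\{v\})$. For $t\ne0,v$ we have $\psi(t)+\psi(v-t)=\{v\}-\one_J(t)$. Applying this at $t$ and at $t-w$ gives
$$F(gx)=\one_{J+w}(t)-\one_J(t).$$
The symmetric difference of $J$ and $J+w$ contains two disjoint open arcs of length $\min(\|v\|,\|w\|)>1/5$. Each of them contains at least $\lfloor\ell/5\rfloor$ points of the coset. So $F(gx)\ne0$ for at least $2\lfloor\ell/5\rfloor-1$ of the at most $\ell$ units in the class. This number is at least $\ell/7$ for every prime $\ell\ge5$. Therefore $\E|F(gx)|\ge\frac16\cdot\frac17>\frac1{80}$.

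\textit{Case 3: $n=35$.} Here $\phi(n)=24$, so it suffices to find one unit $g$ with $F(gx)\ne0$. If some $x_i$ has order $5$ or $7$, then $\sum_i\beta(\ord x_i)\le\frac3{35}-\frac17<0$, so $\E\,W(gx)>\frac16-\frac{33}{210}>0$. If some $u_j$ has order $5$ or $7$, then $\E\,W(gx)\ge\frac16-\frac4{210}-\frac{22}{210}>0$. In both cases \eqref{eq W} applies.

So suppose that all the $x_i$ and $u_j$ have order $35$. Then $x'=7x$ is an admissible point of order $5$ with no two coordinates opposite. Its coordinates take at most two values, which we may call $c$ and $2c$, and they add up to $0$. Hence $x'$ is a permutation of $(c,c,c,2c)$. Choose an integer $h$ with $hc=1/5$.

Sum $F(gx)$ over all seven residues $g\equiv h\pmod5$ modulo $35$. The result is $F(hx')$, by the identity $\sum_{k\bmod7}\psi(y+k/7)=\psi(7y)$. The only non-unit among these residues is $21h$, and it contributes $F(3hx')$. So the sum over the six units is
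$$F\big(\tfrac15,\tfrac15,\tfrac15,\tfrac25\big)-F\big(\tfrac35,\tfrac35,\tfrac35,\tfrac15\big)=-1-0\ne0 .$$
This completes the proof. \qed

\section{Proof of Theorems~\ref{thm sharp} and~\ref{thm exact}}

Let $S$ generate $G$ and have index $1$. In the setting of Theorem~\ref{thm exact}, the condition on the index holds by Theorem~\ref{thm uniform}. Let $x$ be the associated point, and choose $p$ by Lemma~\ref{lem transfer}. By \eqref{eq N},
\begin{equation}\label{eq final}
N(S)\ge\tfrac12M(x,p)\,\phi(n)-3\cdot2^{\omega(n)}n^{2/3}.
\end{equation}
For some $g$ we have $f_g(0)=F(gx)=-1$, and $f_g$ is constant near $0$. Hence $M(x,p)>0$. Theorem~\ref{thm circle}(i) gives $M(x,p)\ge1/6$, which proves the inequality in Theorem~\ref{thm sharp}.

The sequence $(1)(4)(-2)(-3)$ is minimal zero-sum for $n>5$, and $(1)(6)(-3)(-4)$ is minimal zero-sum for $n>7$. By \eqref{eq extremal}, their values of $N(S)$ are $\phi(n;J^-)$ and $\phi(n;J^+)$ respectively. Both intervals have length $1/12$, so inclusion and exclusion gives
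\begin{equation}\label{eq totatives}
\Big|\phi(n;J^\pm)-\frac{\phi(n)}{12}\Big|\le2^{\omega(n)}.
\end{equation}
This finishes the proof of Theorem~\ref{thm sharp}.

Now let $\gcd(n,6)=1$, and put $\eta=\eta_0/4$. Since $2^{\omega(n)}$ and $n/\phi(n)$ are $O_\epsilon(n^\epsilon)$ with effective constants, we can compute $n_0>7$ such that $3\cdot2^{\omega(n)}n^{2/3}<\eta\,\phi(n)$ for all $n\ge n_0$.

If $M(x,p)\ge1/6+\eta_0$, then \eqref{eq final} gives $N(S)\ge(\frac1{12}+\eta)\phi(n)$. Otherwise Theorem~\ref{thm circle}(ii) shows that $x$ is a permutation of $yq^+$ or $yq^-$. The point $y$ then has order $n$, so $S$ is a unit multiple of one of the two listed sequences. By \eqref{eq totatives}, both of these have $N(S)<(\frac1{12}+\eta)\phi(n)$. Hence the minimum of $N(S)$ is the smaller of $\phi(n;J^+)$ and $\phi(n;J^-)$. \qed

\end{document}
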